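\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\dist}{\operatorname{dist}_X}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Non-autonomous dynamics of wave equations\\
with supercritical damping and critical nonlinearity}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the non-autonomous wave equation on a bounded domain of $\R^3$ with a cubic nonlinearity, a force bounded in $L^2$, and a nonlinear damping of growth order $p$. Sun, Cao and Duan obtained a pullback attractor for $p<5$, and later attractor results stop at $p=5$. We treat every $p\ge5$. All finite energy solutions are bounded, and there is a compact pullback attractor. It attracts a bounded set if and only if the displacements in that set can be approximated uniformly in $H_0^1$ by bounded subsets of $L^{p+1}$. For $p=5$ every bounded set has this property, while for $p>5$ no bounded set absorbs all balls. The main tool is a Morrey estimate for time averages of the dissipation, proved with superharmonic weights. Without the cubic term, it yields boundedness of all solutions in every dimension $n\ge3$ and for every supercritical power. This answers a question of Haraux.
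\end{abstract}

\section{Introduction}

In a forced vibrating medium, one expects a friction that grows rapidly with the velocity to prevent resonance. We examine this for the equation
\begin{equation}\label{eq}
u_{tt}+h(u_t)-\Delta u+f(u,t)=g(x,t),\qquad x\in\Omega,\quad t>s,
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{data}
u|_{\partial\Omega}=0,\qquad (u(s),u_t(s))=\xi\in X:=H_0^1(\Omega)\times L^2(\Omega).
\end{equation}
Here $\Omega\subset\R^3$ is a smooth bounded domain, $h$ is the damping, $f$ is the nonlinearity and $g$ is the external force.

Our hypotheses on $h$ and $g$ are
\begin{gather}
h\in C^1(\R),\qquad h(0)=0,\qquad h\text{ strictly increasing},\label{h1}\\
0<\liminf_{|\alpha|\to\infty}\frac{h'(\alpha)}{|\alpha|^{p-1}}
\le\limsup_{|\alpha|\to\infty}\frac{h'(\alpha)}{|\alpha|^{p-1}}<\infty,\label{h2}\\
g\in L^\infty(\R;L^2(\Omega)).\label{g}
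\end{gather}
The model case is $h(\alpha)=|\alpha|^{p-1}\alpha$. For $f\in C^1(\R^2)$ and $F(v,t)=\int_0^vf(w,t)\,dw$ we assume
\begin{gather}
|f(0,t)|\le C_1,\quad |f_v(v,t)|\le C_1(1+v^2),\quad |f_t(v,t)|\le C_1(1+|v|^3),\label{f1}\\
F_t\le C_1,\qquad F\ge-mv^2-C_1,\qquad fv-c_1F+mv^2\ge-C_1.\label{f2}
\end{gather}
Here $c_1>0$, $0\le(1+c_1)m\le\lambda_1/4$, and $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. The cubic growth is critical in the sense that $f$ need not be compact from $H_0^1$ to $L^2$.

\medskip
We now review the work closest to ours.

Sun, Cao and Duan \cite[Theorem 5.2, Assumption II]{SCD} proved that \eqref{eq} has a pullback attractor when $g$ satisfies \eqref{g}, $F_t\le0$, and $h$ has growth order $p<5$. Uniform attractors are treated in \cite{SCD2}. Their conditions on $f$ imply \eqref{f1}--\eqref{f2}, since $F_t\le0$ forces $f(0,t)$ to be constant. They note that their proof does not reach $p=5$. For autonomous equations this exponent is covered by Chueshov and Lasiecka (see \cite{CL} and \cite[\S6]{SCD}) and by Khanmamedov \cite{Kh2}. More recently, Liu, Meng, Han and Zhang \cite{LMHZ} obtained global attractors for $1<p\le5$ and $f$ of order up to $\min\{5,3p\}$. Lasiecka and Narciso \cite{LN} obtained finite-dimensional and exponential attractors for non-degenerate quintic damping and quintic $f$.

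All these results require $p\le5$. They use $u$ as a multiplier, and the term $\io h(u_t)u$ is then estimated through the embedding $H_0^1\subset L^{p+1}$. Much less is known when this embedding fails. For $f=g=0$, Haraux and Tebou \cite{HT} found decay rates for strong solutions and for initial displacements in $L^{p+1}$. For $f=0$ and $g\ne0$, the study of boundedness goes back to Prodi and to Prouse \cite{Pr}. In dimension $n$, solutions are known to be bounded if $p\le(n+2)/(n-2)$, and there are partial results beyond this range for smoother or anti-periodic forces \cite{Ha1,Ha2}. Haraux \cite[Problem 5.1]{Ha3} asks whether all solutions remain bounded under \eqref{g} alone when $p>(n+2)/(n-2)$. To our knowledge this has remained open, even for $n=3$.

\medskip
In this paper we remove the upper bound on $p$. Our main result, Theorem \ref{main}, gives a compact pullback attractor for \eqref{eq}--\eqref{data} for every $p\ge5$, and determines exactly which bounded sets it attracts. At $p=5$ it attracts all of them. For $p>5$ we show that no compact family can do so, and that ours attracts every bounded set that any compact family attracts. On the way we answer Haraux's question affirmatively in all dimensions (Theorem \ref{nonres}). The new step is Theorem \ref{key}. There we subtract from the equation its own average over the past, and test the difference with $u_t$ times a superharmonic weight. This produces no term of the form $\io h(u_t)u$.

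We write $|\cdot|_r$ for the norm of $L^r(\Omega)$, $(\cdot,\cdot)$ for the integral of a product, $\xi_u=(u,u_t)$, and $\|\xi_u\|_X^2=|\nabla u|_2^2+|u_t|_2^2$. Unless stated otherwise, the positive constants $c,C$ depend only on $\Omega$, $h$, the norm in \eqref{g} and the constants in \eqref{f1}--\eqref{f2}.

Background material is collected in \S2, and \S3 gives a criterion for the existence of attractors. The estimates for supercritical damping are developed in \S4 and applied to \eqref{eq} in \S5. Some remarks follow in \S6.

\section{Preliminaries}

In \S\S2--4, $\Omega$ is a smooth bounded domain in $\R^n$, with $n\ge3$ and $p\ge(n+2)/(n-2)$. We put
\[
q=\frac{p+1}{p},\qquad \theta=\frac{p-1}{p+1},\qquad
\sigma=\frac{n(p-1)}{2p},\qquad b=n-\frac2\theta .
\]
Then $1/q=(1+\theta)/2$, $\sigma\ge q$ and $0\le b<n-2$.

\subsection{Morrey norms}

For a function $\mu\ge0$ on $\Omega$, extended by zero, let
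\[
[\mu]=\sup_{x\in\R^n,\ r>0}r^{-b}\int_{B_r(x)}\mu .
\]
Clearly $[1]\le C$ and $\io\mu\le C[\mu]$. H\"older's inequality gives
\begin{equation}\label{holder}
[\,|G|^q]\le C|G|_\sigma^q .
\end{equation}
We use two classical results. The Fefferman--Phong inequality \cite{Fe,CF} states that, for $1<\ell\le n/2$, $V\ge0$ and $\phi\in H^1(\R^n)$,
\[
\int V\phi^2\le C\sup_{x,r}\Big(r^{2\ell-n}\int_{B_r(x)}V^\ell\Big)^{1/\ell}\int|\nabla\phi|^2 .
\]
Adams' theorem \cite{Ad} states that, for $\ell>1$, $2\ell<\lambda\le n$ and $1/\ell^*=1/\ell-2/\lambda$, the potential $I_2R=|x|^{2-n}*R$ satisfies
\[
\sup_{x,r}\Big(r^{\lambda-n}\int_{B_r(x)}|I_2R|^{\ell^*}\Big)^{1/\ell^*}
\le C\sup_{x,r}\Big(r^{\lambda-n}\int_{B_r(x)}|R|^{\ell}\Big)^{1/\ell}.
\]

\begin{lemma}
For $\phi\in H_0^1(\Omega)$,
\begin{equation}\label{FP}
\io\mu^\theta\phi^2\le C[\mu]^\theta|\nabla\phi|_2^2 .
\end{equation}
If $z\in H_0^1(\Omega)$ and $-\Delta z=R\in L^q(\Omega)$, then
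\begin{equation}\label{ell}
|\nabla z|_2+[\,|z|^{p+1}]^{1/(p+1)}\le C[\,|R|^q]^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{FP} is the Fefferman--Phong inequality with $\ell=1/\theta$. For $\mu=|R|^q$ we have $|R|=\mu^{1/2}\mu^{\theta/2}$, so Cauchy--Schwarz and \eqref{FP} give $|(R,\phi)|\le C[\mu]^{1/q}|\nabla\phi|_2$. This bounds $|\nabla z|_2$. The Green function of $\Omega$ lies between $0$ and $C|x-x'|^{2-n}$, so $|z|\le CI_2|R|$. Now apply Adams' theorem with $\ell=q$ and $\lambda=2/\theta$, for which $\ell^*=p+1$.
\end{proof}

\subsection{Some inequalities for the damping function}

\begin{lemma}\label{ldamp}
Suppose that $k\in C^1(\R)$, $k(0)=0$ and, for some $k_0,k_1>0$,
\begin{equation}\label{k}
k_0|\alpha|^{p-1}\le k'(\alpha)\le k_1(1+|\alpha|^{p-1})\qquad(\alpha\in\R).
\end{equation}
Let $P(\alpha)=\int_0^\alpha\tau k'(\tau)\,d\tau$. Then, with constants depending only on $k_0,k_1,p$,
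\begin{gather}
|k(\alpha)|\le C(1+|\alpha|^p),\qquad c|\alpha|^{p+1}\le P(\alpha)\le C(1+|\alpha|^{p+1}),\label{P}\\
\alpha\,(k(\alpha)-k(\gamma))\ge P(\alpha)-P(\gamma)+c|\alpha-\gamma|^{p+1}.\label{convex}
\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{k} gives \eqref{P}. Next,
\[
\alpha(k(\alpha)-k(\gamma))-P(\alpha)+P(\gamma)=\int_\gamma^\alpha(\alpha-\tau)k'(\tau)\,d\tau .
\]
Let $\ell=|\alpha-\gamma|$. The points $\tau$ between $\gamma$ and $\alpha$ with $|\alpha-\tau|\ge\ell/2$ and $|\tau|\ge\ell/8$ form a set of measure at least $\ell/4$. This proves \eqref{convex}.
\end{proof}

Since $h'$ may vanish, we also use $h_1=h+\arctan$. Its derivative is comparable to $1+|\alpha|^{p-1}$ on all of $\R$. Thus $h_1$ satisfies \eqref{k}, and symmetrizing \eqref{convex} and using $h_1'\ge c$ gives
\begin{equation}\label{mono}
(h_1(\alpha)-h_1(\gamma))(\alpha-\gamma)\ge c\big(|\alpha-\gamma|^2+|\alpha-\gamma|^{p+1}\big).
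\end{equation}
For both $k=h$ and $k=h_1$, the mean value theorem gives
\begin{equation}\label{lip}
|k(\alpha)-k(\gamma)|^2\le C(1+|\alpha|^{p-1}+|\gamma|^{p-1})\,(k(\alpha)-k(\gamma))(\alpha-\gamma).
\end{equation}
Finally, $h$ is strictly increasing and $\liminf_{|\alpha|\to\infty}h'(\alpha)>0$. By \cite[Lemma 2.3]{SCD}, for each $\delta>0$,
\begin{equation}\label{delta}
|\alpha-\gamma|^2\le\delta+C_\delta(h(\alpha)-h(\gamma))(\alpha-\gamma).
\end{equation}

\subsection{Weak solutions and multipliers}

For a compact interval $I$, let $\W(I)$ consist of the functions $y$ with $\xi_y\in C(I;X)$ and $y_t\in L^{p+1}(I\times\Omega)$. A \emph{solution} is a distributional solution that belongs to $\W(I)$ for every compact time interval $I$ on which it is defined.

Let $k=h$ or $k=h_1$, and let $G\in L^\infty(I;L^2)$. The equation $y_{tt}+k(y_t)-\Delta y=G$ has a unique solution for all initial data in $X$. See \cite{LS}, and \cite{St} for the continuity in time.

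\begin{lemma}
Let $\eps>0$, $y\in\W(I)$ and $\eps y_{tt}-\Delta y=R\in L^q(I\times\Omega)$. Then, for $\psi\in C^\infty(\R^n)$,
\begin{equation}\label{m1}
\frac12\frac d{dt}\io\psi(\eps y_t^2+|\nabla y|^2)+\io y_t\nabla y\cdot\nabla\psi=\io\psi Ry_t .
\end{equation}
Let also $\phi\in H_0^1$, and suppose that $z=y-\phi$ lies in $L^{p+1}(\Omega)$ at one time, hence at all times. Then
\begin{equation}\label{m2}
\eps\frac d{dt}\io\psi y_tz-\eps\io\psi y_t^2+\io\nabla y\cdot\nabla(\psi z)=\io\psi Rz .
\end{equation}
\end{lemma}

\begin{proof}
Mollify the equation in time. The mollifications of $y_t$ and $z$ take values in $H_0^1\cap L^{p+1}$, in which $C_c^\infty(\Omega)$ is dense. Their products with $\psi$ are therefore admissible test functions, and the identities hold for the mollified functions. Locally in the interior of $I$, the mollifications of $\xi_y$ converge uniformly in $X$, those of $y_t$ and $z$ converge in $L^{p+1}$, and those of $R$ converge in $L^q$. We may thus pass to the limit.
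\end{proof}

By \eqref{m1} and the monotonicity of $k$, solutions $y,\tilde y$ with forces $G,\tilde G$ satisfy
\begin{equation}\label{contr}
\|\xi_y(t)-\xi_{\tilde y}(t)\|_X\le\|\xi_y(s)-\xi_{\tilde y}(s)\|_X+\int_s^t|G-\tilde G|_2\,d\tau .
\end{equation}

\section{Criterion for pullback attraction of a class of sets}

A \emph{process} is a family of continuous maps $U(t,s):X\to X$, $t\ge s$, with $U(s,s)=\mathrm{Id}$ and $U(t,\tau)U(\tau,s)=U(t,s)$. A \emph{complete trajectory} is a map $\zeta:\R\to X$ with $U(t,s)\zeta(s)=\zeta(t)$ for $t\ge s$. Let $\dist$ be the Hausdorff semidistance, and let $\DD$ be a class of nonempty bounded subsets of $X$.

\begin{definition}[\textbf{Pullback $\DD$-attractor}]
A set $\mathcal K$ \emph{pullback attracts $B$ at time $t$} if $\dist(U(t,s)B,\mathcal K)\to0$ as $s\to-\infty$. A family of nonempty compact sets $\{\mathcal A(t)\}_{t\in\R}$ is the \emph{pullback $\DD$-attractor} if
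\begin{enumerate}
\item[(i)] $U(t,s)\mathcal A(s)=\mathcal A(t)$ for $t\ge s$;
\item[(ii)] $\mathcal A(t)$ is the smallest closed set that pullback attracts every $B\in\DD$ at time $t$.
\end{enumerate}
\end{definition}

The following class is the one suited to \eqref{eq}.

\begin{definition}[\textbf{The class $\DD_p$}]
A nonempty bounded set $B\subset X$ belongs to $\DD_p$ if for every $\eta>0$ there is $C_\eta$ such that each $(u_0,u_1)\in B$ admits a splitting
\[
u_0=a+\phi,\qquad a,\phi\in H_0^1,\qquad |a|_{p+1}\le C_\eta,\qquad|\nabla\phi|_2\le\eta .
\]
\end{definition}

This class contains the bounded subsets of $(H_0^1\cap L^{p+1})\times L^2$. It contains the precompact subsets of $X$, by density of $C_c^\infty$. If $H_0^1\subset L^{p+1}$, it contains all bounded sets.

We need a variant of the standard existence criteria \cite{CLR,CV}, in which an attracting set replaces the absorbing set.

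\begin{theorem}[\textbf{Criterion for existence}]\label{crit}
Suppose that
\begin{enumerate}
\item[(i)] a closed set $B_0\in\DD$ pullback attracts every $B\in\DD$ at every time;
\item[(ii)] $\{U(t,s_j)\xi_j\}$ has a convergent subsequence whenever $t\in\R$, $s_j\to-\infty$ and $\{\xi_j\}\subset B\in\DD$.
\end{enumerate}
Then the pullback $\DD$-attractor exists, and
\[
\mathcal A(t)=\{\zeta(t):\ \zeta\text{ is a complete trajectory with values in }B_0\}.
\]
\end{theorem}

\begin{proof}
The sets so defined are invariant. Take $s_j$ and $\xi_j$ as in (ii). Along a diagonal subsequence, $U(t-i,s_j)\xi_j$ converges for every integer $i\ge0$. By continuity, $\zeta(\tau)=\lim_jU(\tau,s_j)\xi_j$ exists for all $\tau$ and is a complete trajectory. By (i), it lies in $B_0$. Hence every sequence in (ii) has a subsequence converging to a point of $\mathcal A(t)$. So $\mathcal A(t)$ is nonempty and attracts every $B\in\DD$. Since $\mathcal A(t)\subset U(t,s)B_0$ for all $s\le t$, every sequence in $\mathcal A(t)$ is of the form in (ii). This gives compactness, and the same inclusion gives minimality.
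\end{proof}

\section{A technical method for handling supercritical damping}

We consider the solution starting from rest,
\begin{equation}\label{aux}
v_{tt}+h_1(v_t)-\Delta v=G\quad(t>s),\qquad\xi_v(s)=0,
\end{equation}
where $G\in L^\infty_{loc}([s,\infty);L^2)$. We extend $v$ and $G$ by zero for $t<s$, so that the equation holds for all times.

The next proof averages \eqref{convex} over past times. Without its last term, \eqref{convex} is the convexity inequality behind the multipliers of Zames and Falb \cite{ZF} in control theory. We use the last term to absorb the energy flux created by a spatial weight.

\begin{theorem}[\textbf{Morrey estimate}]\label{key}
Let $K\ge1$ and $T=K^{(p-1)/p}$, and suppose that $|G(t)|_\sigma\le K$ for a.e.\ $t\le t_1$. Then, for all $t\le t_1$ and $\phi\in H_0^1$,
\begin{gather}
\|\xi_v(t)\|_X^2+\int_{t-T}^t|v_t|_{p+1}^{p+1}\,d\tau\le CK^2,\label{k1}\\
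\int_{t-T}^t\io|v_t|^{p-1}\phi^2\,dx\,d\tau\le CT^2|\nabla\phi|_2^2,\label{k2}\\
|v(t)|_{p+1}^{p+1}\le CK^{p-1}|\nabla v(t)|_2^2.\label{k3}
\end{gather}
The constant $C$ depends only on $\Omega$ and $h$.
\end{theorem}

\begin{proof}
\emph{Step 1. Scaling and averaging.} Write $v(t)=Ky((t-s)/T)$, so that $v_t=K^{1/p}y_t$. For $t\le t_2:=(t_1-s)/T$ we have
\[
\eps y_{tt}-\Delta y+H=Z,\qquad H=k(y_t),\qquad|Z(t)|_\sigma\le1 .
\]
Here $\eps=T^{-2}\le1$, $Z(t)=K^{-1}G(s+Tt)$ and $k(\alpha)=K^{-1}h_1(K^{1/p}\alpha)$. The function $k$ satisfies \eqref{k} with constants independent of $K$. Let $P$ be as in Lemma \ref{ldamp}.

For a function $z$ of time, put
\[
\bar z(t)=\int_{-\infty}^te^{-(t-\tau)}z(\tau)\,d\tau,\qquad\text{so that}\qquad\partial_t\bar z=z-\bar z .
\]
This is an average with respect to a probability measure. Define
\[
w=\overline{y_t}=y-\bar y,\qquad\mu=\overline{|y_t|^{p+1}},\qquad
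Y(t)=\int_{-\infty}^te^{-(t-\tau)}|y_t(t)-y_t(\tau)|^{p+1}d\tau .
\]
Then $y_t=w+w_t$, $w\in\W([0,t_2])$ and $w(t)\in L^{p+1}$. Jensen's inequality and the triangle inequality give, pointwise,
\begin{equation}\label{jensen}
|w_t|^{p+1}\le Y,\qquad|w|^{p+1}\le\mu,\qquad|y_t|^{p+1}+\mu\le C(|w|^{p+1}+Y).
\end{equation}
Averaging the equation, and subtracting the average from the equation, we get
\begin{equation}\label{split}
-\Delta\bar y=\bar Z-\bar H-\eps w_t,\qquad
\eps w_{tt}-\Delta w+H-\bar H=Z-\bar Z .
\end{equation}
Now take $\alpha=y_t(t)$ and $\gamma=y_t(\tau)$ in \eqref{convex}, and average in $\tau$. This gives
\begin{equation}\label{store}
(H-\bar H)\,y_t\ge\partial_t\overline{P(y_t)}+cY .
\end{equation}

\emph{Step 2. The weights.} Fix $\beta$ with $b<\beta<n-2$. For $x_0\in\Omega$ and $0<r\le\operatorname{diam}\Omega$, set
\[
\rho=(r^2+|x-x_0|^2)^{1/2},\qquad\psi=r^{\beta-b}\rho^{-\beta}.
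\]
All constants below are independent of $x_0$ and $r$. On $\Omega$ we have $\rho\le C$, and direct computation gives
\begin{equation}\label{psi}
|\nabla\psi|\le\beta\psi\rho^{-1},\qquad
-\Delta\psi\ge\beta(n-2-\beta)\psi\rho^{-2},\qquad
\io\psi\,(1+\rho^{-2/\theta})\le C.
\end{equation}
The last bound uses $2/\theta=n-b$ and $\beta>b$. Moreover, for every function $\nu\ge0$ on $\Omega$,
\begin{equation}\label{equiv}
c[\nu]\le\sup_{x_0,r}\io\psi\nu\le C[\nu].
\end{equation}
The upper bound follows by summing over the dyadic shells $\rho\sim2^jr$, each of which contributes at most $C2^{-j(\beta-b)}[\nu]$. For the lower bound, note that $\psi\ge cr^{-b}$ on $B_r(x_0)$, and that the part of $\Omega$ in any ball of radius $r'$ lies in such a ball with $r=\min\{2r',\operatorname{diam}\Omega\}$.

\emph{Step 3. A differential inequality.} Put
\begin{align*}
L_\psi&=\io\psi\Big(\frac\eps2y_t^2+\frac12|\nabla w|^2+\overline{P(y_t)}\Big),\\
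D_\psi&=\io\psi\big(|\nabla w|^2+\rho^{-2}w^2+Y\big).
\end{align*}
Since $|\nabla(\psi^{1/2}w)|_2^2\le CD_\psi$, inequality \eqref{FP} gives
\begin{equation}\label{wFP}
\io\psi\,\nu^\theta w^2\le C[\nu]^\theta D_\psi .
\end{equation}
Apply \eqref{m1} and \eqref{m2}, with $z=w$, to the second equation in \eqref{split}. Add the two identities and the identity $\frac\eps2\frac d{dt}\io\psi w^2=\eps\io\psi ww_t$. Using $w+w_t=y_t$ and \eqref{store}, we obtain
\begin{multline}\label{ident}
L_\psi'+\io\psi(|\nabla w|^2+cY)-\frac12\io w^2\Delta\psi\\
\le\eps\io\psi w_t(w+w_t)-\io w_t\nabla w\cdot\nabla\psi+\io\psi(Z-\bar Z)(w+w_t).
\end{multline}
By \eqref{psi}, the left side is at least $L_\psi'+cD_\psi$.

Let $\eta>0$. Since $\eps\le1$ and $\rho\le C$, the first two terms on the right of \eqref{ident} are together at most
\[
\eta D_\psi+C_\eta\io\psi\rho^{-2}w_t^2
\le\eta D_\psi+\eta\io\psi|w_t|^{p+1}+C_\eta\io\psi\rho^{-2/\theta}
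\le2\eta D_\psi+C_\eta .
\]
For the third term put $\nu=|Z-\bar Z|^q$. By \eqref{holder} and \eqref{equiv}, both $[\nu]$ and $\io\psi\nu$ are at most $C$. Young's inequality gives $\io\psi|Z-\bar Z||w_t|\le\eta D_\psi+C_\eta$. By \eqref{wFP},
\[
\io\psi|Z-\bar Z||w|\le\Big(\io\psi\nu\Big)^{1/2}\Big(\io\psi\nu^\theta w^2\Big)^{1/2}
\le CD_\psi^{1/2}\le\eta D_\psi+C_\eta .
\]
Choosing $\eta$ small, we conclude that
\begin{equation}\label{diff}
L_\psi'+cD_\psi\le C,\qquad L_\psi(0)=0 .
\end{equation}

\emph{Step 4. Closing the estimate.} By \eqref{diff}, $L_\psi(t)\le Ct$ for all the weights. Hence
\[
N=1+\sup_{0\le t\le t_2}\ \sup_{x_0,r}L_\psi(t)
\]
is finite. From \eqref{jensen}, \eqref{P} and \eqref{equiv} we get $[\,|w|^{p+1}]\le[\mu]\le CN$. Thus \eqref{wFP} with $\nu=|w|^{p+1}$ gives $\io\psi|w|^{p+1}\le CN^\theta D_\psi$. By \eqref{P} and \eqref{jensen},
\[
L_\psi\le C\io\psi\big(1+|w|^{p+1}+Y+|\nabla w|^2\big)\le C+CN^\theta D_\psi .
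\]
So \eqref{diff} yields $L_\psi'+cN^{-\theta}L_\psi\le C$, and therefore $L_\psi\le CN^\theta$ on $[0,t_2]$. Taking the supremum gives $N\le1+CN^\theta$. Since $\theta<1$, we have $N\le C$, independently of $t_2$ and $\eps$. In particular,
\[
[\mu]+[\eps y_t^2]+|\nabla w|_2^2\le C .
\]

The right side $R$ of the first equation in \eqref{split} satisfies
\[
|R|^q\le C(1+|\bar Z|^q+\mu+\eps y_t^2),
\]
so $[\,|R|^q]\le C$. By \eqref{ell} and $y=\bar y+w$,
\[
\eps|y_t|_2^2+|\nabla y|_2^2+[\,|y|^{p+1}]+[\mu]\le C .
\]
We also have the pointwise bounds $\int_{t-1}^t|y_t|^{p+1}d\tau\le C\mu(t)$ and $\int_{t-1}^t|y_t|^{p-1}d\tau\le C\mu(t)^\theta$. Returning to $v$ and using $TK^q=K^2$ gives \eqref{k1}. Applying \eqref{FP} to $\mu(t)$ gives \eqref{k2}. Applying it to $|v(t)|^{p+1}$, with $\phi=v(t)$, gives \eqref{k3}.
\end{proof}

Next we compare $v$ with solutions that start in a set of class $\DD_p$. The weight $1/t$ in the proof was used by Haraux and Tebou \cite{HT} in the case $G=0$, where $v=0$. Theorem \ref{key} controls the additional terms.

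\begin{lemma}[\textbf{Convergence to the solution starting from rest}]\label{decay}
Let $K\ge1$, $|G(t)|_\sigma\le K$ for a.e.\ $t\ge s$, and $B\in\DD_p$. Let $u$ solve the equation in \eqref{aux} with $\xi_u(s)\in B$. Then
\[
\|\xi_u(t)-\xi_v(t)\|_X\le\omega(t-s),
\]
where $\omega$ depends only on $B,K,\Omega,h$, and $\omega(\tau)\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Take $s=0$. In this proof constants may depend on $B$ and $K$. Put $d=u-v$, $e=\frac12\|\xi_d\|_X^2$ and $J=h_1(u_t)-h_1(v_t)$. By \eqref{m1} and \eqref{mono}, $e$ is nonincreasing and
\begin{equation}\label{dint}
e(0)+\int_0^\infty\big(|d_t|_2^2+|d_t|_{p+1}^{p+1}\big)\,dt\le C .
\end{equation}
Given $\eta\in(0,1)$, split $u(0)=a+\phi$ as in the definition of $\DD_p$. Let $z=d-\phi=a+\int_0^td_t\,d\tau$. Then $|\nabla z|_2\le C$, and \eqref{m2} gives
\begin{equation}\label{dvir}
2e=2|d_t|_2^2+(\nabla d,\nabla\phi)-(J,z)-\frac d{dt}(d_t,z).
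\end{equation}
By the mean value theorem and Young's inequality,
\[
|J|\le\eta(1+|v_t|^p)+C_\eta|d_t|^p .
\]

On an interval $[j,j+1]$ we have $|z(t)|\le|z(j)|+\int_j^{j+1}|d_t|\,d\tau$ pointwise. We estimate the product of $|v_t|^p$ with the first summand by Cauchy--Schwarz, \eqref{k1} and \eqref{k2}. For the second summand we use H\"older's inequality, \eqref{k1} and \eqref{dint}. The result is
\[
\int_j^{j+1}\io(1+|v_t|^p)|z|\le C,
\]
with $C$ independent of $j$ and $\eta$. By Hardy's inequality and \eqref{dint}, the function $t^{-1}|z(t)|_{p+1}$ has norm at most $C_\eta$ in $L^{p+1}(1,\infty)$. Therefore
\[
\int_1^\infty\frac1t\io|d_t|^p|z|\,dx\,dt\le C_\eta .
\]
Divide \eqref{dvir} by $t$ and integrate over $[1,L]$. After an integration by parts, the last term contributes at most $C$. Since $e$ is nonincreasing,
\[
2e(L)\log L\le C_\eta+C\eta\log L\qquad(L>1).
\]
Divide by $\log L$, and choose first $\eta$ small and then $L$ large.
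\end{proof}

For $n\le4$ we have $\sigma<2$, so Theorem \ref{key} already answers Haraux's question. In higher dimensions we split the force according to its size, as in real interpolation. The next theorem is not needed in \S5.

\begin{theorem}[\textbf{Non-resonance in all dimensions}]\label{nonres}
Let $n\ge3$ and $p\ge(n+2)/(n-2)$, and assume \eqref{h1}--\eqref{g}. Every solution of $u_{tt}+h(u_t)-\Delta u=g$ on $[0,\infty)$ satisfies
\[
\sup_{t\ge0}\|\xi_u(t)\|_X\le\|\xi_u(0)\|_X+C .
\]
\end{theorem}

\begin{proof}
By \eqref{contr}, it suffices to bound the solution $v$ with zero data. It solves \eqref{aux} with $s=0$ and $G=g+\arctan v_t$, and $|G(t)|_2\le\Gamma$ for a constant $\Gamma>0$. If $\sigma\le2$, apply \eqref{k1}. Assume now that $\sigma>2$, and put $\kappa=1/(\sigma-2)$.

\emph{Step 1. Splitting the force.} For $j\ge0$ let $T_j=2^j$ and $K_j=T_j^{p/(p-1)}$. Define $\Lambda_j$ by $\Lambda_j^{\sigma-2}\Gamma^2=K_j^\sigma$, so that $\Lambda_j=cT_j^{n\kappa/2}$. Put $G_j=G\,\mathbf 1_{\{|G|\le\Lambda_j\}}$, $G_{-1}=0$ and $R_j=G_j-G_{j-1}$. Then $|G_j|_\sigma\le K_j$. Since $\io|G-G_j|^\ell\le\Gamma^2\Lambda_j^{\ell-2}$ for $\ell\le2$, we have
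\begin{equation}\label{tail}
|G-G_j|_q^q+|R_j|_q^q\le CT_j^{-1-2\kappa},\qquad|R_j|_{2n/(n+2)}\le CT_j^{-\kappa}.
\end{equation}
Let $v^j$ solve \eqref{aux} with force $G_j$, and set
\[
d^j=v^j-v^{j-1},\quad e_j=\tfrac12\|\xi_{d^j}\|_X^2,\quad
J_j=h_1(v^j_t)-h_1(v^{j-1}_t),\quad D_j=(J_j,d^j_t).
\]
By \eqref{k1}, $m_j:=\sup_te_j(t)\le CK_j^2$. Put $M_j=1+\max_{0\le i\le j}m_i$. From \eqref{m1}, \eqref{mono}, \eqref{tail} and Young's inequality,
\begin{equation}\label{ej}
e_j'+\tfrac12D_j\le CT_j^{-1-2\kappa}\qquad\text{on }\R .
\end{equation}
Fix $j$ and write $T=T_j$. Choose $t_*$ with $e_j(t_*)\ge m_j-T^{-2\kappa}$, and let $I=[t_*-T,t_*]$. Then \eqref{ej} and \eqref{mono} give
\begin{gather}
\int_ID_j\le CT^{-2\kappa},\qquad e_j\ge m_j-CT^{-2\kappa}\ \text{ on }I,\label{near}\\
\int_I|d^i_t|_{p+1}^{p+1}\le CM_jT/T_i\qquad(0\le i\le j).\label{lower}
\end{gather}

\emph{Step 2. The damping term.} We claim that
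\begin{equation}\label{claim}
\int_I\io|d^i_t|^{p-1}(d^j)^2\le CM_jTT_i\qquad(0\le i\le j).
\end{equation}
Divide $I$ into $T/T_i$ intervals $I'$ of length $T_i$. If $\tau'$ is the left end of $I'$, then on $I'$
\[
(d^j)^2\le2\,d^j(\tau')^2+2\Big(\int_{I'}|d^j_t|\,d\tau\Big)^2 .
\]
For the first summand, apply \eqref{k2} with $K=K_i$ to both $v^i$ and $v^{i-1}$. Each $I'$ contributes at most $CT_i^2m_j$, so the total is at most $CTT_im_j$. By H\"older's inequality, \eqref{near} and \eqref{lower}, the second summand contributes in total at most
\[
2T_i^2\,\|d^i_t\|_{L^{p+1}(I\times\Omega)}^{p-1}\|d^j_t\|_{L^{p+1}(I\times\Omega)}^2
\le CT_i^2(M_jT/T_i)^\theta\le CM_jTT_i .
\]
This proves \eqref{claim}.

Both $|v^j_t|$ and $|v^{j-1}_t|$ are at most $\sum_{i\le j}|d^i_t|$. Comparison with a geometric series gives
\[
\Big(\sum_{i\le j}|d^i_t|\Big)^{p-1}\le C\max_{i\le j}\,(T/T_i)^{1/2}|d^i_t|^{p-1}
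\le C\sum_{i\le j}(T/T_i)^{1/2}|d^i_t|^{p-1}.
\]
Hence \eqref{claim} implies
\[
\int_I\io\big(1+|v^j_t|^{p-1}+|v^{j-1}_t|^{p-1}\big)(d^j)^2\le CM_jT^2 .
\]
By \eqref{lip}, Cauchy--Schwarz and \eqref{near}, it follows that $\int_I|(J_j,d^j)|\le CT^{1-\kappa}M_j^{1/2}$.

\emph{Step 3. Summation.} Since $d^j$ starts from zero, it takes values in $L^{p+1}$. So \eqref{m2} gives
\[
2\int_Ie_j=2\int_I|d^j_t|_2^2-\Big[(d^j_t,d^j)\Big]_{t_*-T}^{t_*}+\int_I(R_j-J_j,d^j).
\]
Using \eqref{near}, Step 2, and \eqref{tail} with Sobolev's inequality, we get
\[
2Tm_j\le Cm_j+CT^{1-\kappa}M_j^{1/2}.
\]
Thus there is a fixed $j_0$ such that $m_j\le C2^{-j\kappa}M_j^{1/2}$ for $j\ge j_0$. It follows that $M_j\le M_{j_0}+CM_j^{1/2}$, so $M_j\le C$ and $m_j\le C2^{-j\kappa}$ for all $j$. Consequently
\[
\|\xi_{v^j}(t)\|_X\le\sum_{i\ge0}(2m_i)^{1/2}\le C .
\]
Finally, the argument for \eqref{ej} gives $\|\xi_v(t)-\xi_{v^j}(t)\|_X^2\le Ct\,T_j^{-1-2\kappa}$. Let $j\to\infty$.
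\end{proof}

\section{Pullback attractors for the wave equation with supercritical damping}

From now on $n=3$, $p\ge5$, and \eqref{h1}--\eqref{f2} hold. In this case $\sigma<3/2$.

\subsection{Setting and main result}

Put $\Phi(v,t)=F(v,t)+mv^2+C_1+1$, so that $\Phi\ge1$. The energy of a solution $u$ is
\[
E(t)=1+\frac12\|\xi_u(t)\|_X^2+\io\big(F(u,t)+C_1+1\big).
\]
Since $m\le\lambda_1/4$,
\begin{equation}\label{E}
1+\frac14\|\xi_u\|_X^2+\io\Phi(u,t)\le E\le C(1+\|\xi_u\|_X^4).
\end{equation}
By \eqref{m1}, $E'+(h(u_t),u_t)=(g,u_t)+\io F_t(u,t)$. As $h(\alpha)\alpha\ge c|\alpha|^{p+1}-C$, this gives
\begin{equation}\label{Ein}
E'+c|u_t|_{p+1}^{p+1}\le C .
\end{equation}
In particular, there is a function $Q$ such that
\begin{equation}\label{incr}
|u(t)-u(s)|_{p+1}\le Q(R,t-s)\qquad\text{whenever }\|\xi_u(s)\|_X\le R .
\end{equation}

The map $u\mapsto f(u,t)$ is Lipschitz from bounded sets of $H_0^1$ to $L^2$, uniformly in $t$. So \eqref{contr} and the contraction principle give a unique local solution of \eqref{eq}--\eqref{data}, depending continuously on $\xi$. It is global by \eqref{Ein}. Thus $U(t,s)\xi=\xi_u(t)$ defines a process on $X$.

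\begin{theorem}[\textbf{Existence of the pullback attractor and its exact basin}]\label{main}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and assume \eqref{h1}--\eqref{f2} with $5\le p<\infty$. There are constants $C$ and $R_0$ with the following properties.
\begin{enumerate}
\item[(i)] For all $\xi\in X$ and $s\in\R$,
\[
\sup_{t\ge s}\|U(t,s)\xi\|_X\le C(1+\|\xi\|_X^2),\qquad
\limsup_{t\to\infty}\|U(t,s)\xi\|_X\le R_0 .
\]
\item[(ii)] The process has a pullback $\DD_p$-attractor $\{\mathcal A(t)\}_{t\in\R}$. Every $\mathcal A(t)$ is contained in
\[
B_0=\{(u_0,u_1)\in X:\ \|(u_0,u_1)\|_X\le R_0,\ |u_0|_{p+1}\le R_0\}.
\]
\item[(iii)] If some compact set pullback attracts a nonempty bounded set $B$ at some time, then $B\in\DD_p$. In particular, $\mathcal A(t)$ pullback attracts $B$ if and only if $B\in\DD_p$.
\item[(iv)] If $p=5$, then $\mathcal A(t)$ pullback attracts every bounded set. If $p>5$, then
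\[
\sup_{\|\xi\|_X\le R}\|U(t,s)\xi\|_X\ge R\qquad\text{for all }R>0,\ t\ge s,
\]
so no bounded set pullback absorbs, or pullback attracts, all bounded sets.
\end{enumerate}
\end{theorem}

The proof rests on the three lemmas below.

\subsection{Pullback attracting sets}

We first show that
\begin{equation}\label{f32}
|f(u,t)|_{3/2}\le CE(t).
\end{equation}
By \eqref{f1}, there is $A$ such that $|\Phi_v(v,t)|\le A(1+|v|)^3$ and, for $|\eta|\le1+|v|$,
\[
0\le\Phi(v+\eta,t)\le\Phi(v,t)+\eta\Phi_v(v,t)+\tfrac A2(1+|v|)^2\eta^2 .
\]
The choice $\eta=-\Phi_v/(A(1+|v|)^2)$ gives $\Phi_v^2\le2A(1+|v|)^2\Phi$. Hence $|f|\le C(1+|v|)\Phi^{1/2}$. By H\"older's inequality, $|f(u,t)|_{3/2}\le C(1+|u|_6)(\io\Phi)^{1/2}$, and \eqref{f32} follows from \eqref{E}.

As in the classical method of Prouse \cite{Pr}, we next examine a unit interval on which the energy does not drop much.

\begin{lemma}\label{step}
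Let $u$ be a solution on $[t-1,t]$ with $E(t-1)\le E(t)+1$. If $u(t)=a+\phi$ with $a\in H_0^1\cap L^{p+1}$, then
\[
E(t)\le C\big(1+|a|_{p+1}+|\nabla\phi|_2^4\big).
\]
\end{lemma}

\begin{proof}
Let $I=[t-1,t]$. By \eqref{Ein}, $\int_I|u_t|_{p+1}^{p+1}\le C$ and $E\ge E(t)-C$ on $I$. Hence $z=u-\phi$ satisfies $|z|_{p+1}\le|a|_{p+1}+C$ on $I$.

Write $f=f(u,\tau)$ and $S=|\nabla u|_2^2+(f,u)+C_2$. For $C_2$ large, \eqref{f2} gives
\[
S\ge1+\tfrac34|\nabla u|_2^2+c_1\io\Phi,\qquad\text{so}\qquad E\le\tfrac12|u_t|_2^2+CS .
\]
Pointwise, $|f|^{4/3}\le C(1+|fu|)$ and $|fu|\le fu+C(1+u^2)$. Thus $|f|_{4/3}^{4/3}\le CS$.

Let $\chi\ge0$ be a translate of a fixed smooth function, supported in $I$, with $\int\chi=1$. By \eqref{m2},
\begin{multline*}
\int_I\chi S=C_2+\int_I\chi\big[(\nabla u,\nabla\phi)+(f,\phi)\big]\\
+\int_I\chi\big[|u_t|_2^2+(g-h(u_t),z)\big]+\int_I\chi'\,(u_t,z).
\end{multline*}
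The first bracket is at most $CS^{3/4}|\nabla\phi|_2\le\frac12S+C|\nabla\phi|_2^4$. The second line is at most $C(1+|a|_{p+1})$. Since $E(t)\le C+\int_I\chi E\le C+C\int_I\chi S$, the lemma follows.
\end{proof}

Given a solution $u$ and a time $s'\ge s$, the \emph{companion of $u$ from $s'$} is the solution $v$ of
\begin{equation}\label{comp}
v_{tt}+h_1(v_t)-\Delta v=G:=g-f(u,t)+\arctan u_t,\qquad\xi_v(s')=0 .
\end{equation}
The function $u$ solves the same equation, so $\|\xi_u(t)-\xi_v(t)\|_X\le\|\xi_u(s')\|_X$ by \eqref{contr}. Suppose that $E\le M$ on $[s',t]$. Then $|G|_\sigma\le CM$ there, by \eqref{f32}. So \eqref{E} and \eqref{k3} give
\begin{equation}\label{sub}
\|\xi_v(t)\|_X\le CM^{1/2},\qquad|v(t)|_{p+1}\le CM^{p/(p+1)} .
\end{equation}
The last exponent is less than $1$, which allows us to close the energy estimate.

\begin{lemma}[\textbf{Attracting set}]\label{attr}
Every solution satisfies
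\begin{equation}\label{bound}
E(t)\le C(1+\|\xi_u(s)\|_X^4)\qquad(t\ge s).
\end{equation}
Moreover, $R_0$ can be chosen so that the following holds. For each $B\in\DD_p$ there are $\tau_0\ge0$ and a function $\omega$ tending to zero at infinity such that, whenever $s\in\R$ and $\xi_u(s)\in B$, the companion $v$ of $u$ from $s+\tau_0$ satisfies
\begin{equation}\label{close}
\xi_v(t)\in B_0,\qquad\|\xi_u(t)-\xi_v(t)\|_X\le\omega(t-s)\qquad(t\ge s+\tau_0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $M$ be the maximum of $E$ on an interval $[s,t_1]$, attained at $t$. If $t\le s+1$, then $M\le E(s)+C$. Otherwise, let $v$ be the companion from $s$, and apply Lemma \ref{step} with $a=v(t)$. By \eqref{sub},
\[
M\le C\big(1+M^{p/(p+1)}+\|\xi_u(s)\|_X^4\big).
\]
In both cases \eqref{bound} follows.

\emph{Step 2.} Let $B\in\DD_p$ and
\[
M=1+\lim_{\tau\to\infty}\sup\{E(t):\ s\in\R,\ \xi_u(s)\in B,\ t\ge s+\tau\}.
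\]
This is finite by Step 1. Choose $\tau_0$ such that $E(t)\le M$ for all these solutions and all $t\ge s+\tau_0$. By \eqref{bound} and \eqref{incr}, the set $\bigcup_sU(s+\tau_0,s)B$ belongs to $\DD_p$. Lemma \ref{decay}, applied to this set, gives the second assertion in \eqref{close}. Also, \eqref{sub} holds for all $t\ge s+\tau_0$.

Choose $\tau_1\ge\tau_0+1$ such that $\omega\le1$ on $[\tau_1,\infty)$. For $t\ge s+\tau_1$, Lemma \ref{step} with $a=v(t)$ shows that
\[
E(t)\le\max\{CM^{p/(p+1)},\ E(t-1)-1\},
\]
where $C$ does not depend on $B$. Iterating, we get $E(t)\le CM^{p/(p+1)}$ for $t\ge s+\tau_1+M$. By the definition of $M$, this means $M-1\le CM^{p/(p+1)}$. So $M$ is bounded independently of $B$, and \eqref{sub} provides $R_0$.
\end{proof}

\subsection{Pullback asymptotic compactness}

We treat the cubic term by the iterated limit argument of Khanmamedov \cite{Kh1}, in the form used in \cite[\S5.3]{SCD}. The damping term needs a different estimate, because the compact embedding $H_0^1\subset L^{p+1}$ used there is not available.

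\begin{lemma}[\textbf{Pullback asymptotic compactness}]\label{ac}
Let $t\in\R$, $s_j\to-\infty$ and $\{\xi_j\}\subset B\in\DD_p$. Then $\{U(t,s_j)\xi_j\}$ has a subsequence converging in $X$.
\end{lemma}

\begin{proof}
Let $u^j$ be the corresponding solutions and $v^j$ their companions from Lemma \ref{attr}. By \eqref{close}, it suffices to find a convergent subsequence of $\xi_{v^j}(t)$.

\emph{Step 1. Limits.} Let $L\ge1$ and $I=[t-L,t]$. For large $j$, equation \eqref{comp} on $I$ reads
\begin{gather*}
v^j_{tt}+h(v^j_t)-\Delta v^j+f(v^j,\tau)=g+r_j,\\
r_j=f(v^j,\tau)-f(u^j,\tau)+\arctan u^j_t-\arctan v^j_t .
\end{gather*}
By \eqref{close}, $r_j\to0$ in $L^\infty(I;L^2)$. As $\xi_{v^j}\in B_0$, the proof of \eqref{Ein} gives
\begin{equation}\label{CL}
\int_I|v^j_t|_{p+1}^{p+1}\le CL\qquad\text{for large }j,
\end{equation}
with $C$ independent of $L$. Pass to a subsequence such that, for every $L$,
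\[
\xi_{v^j}\to\xi_v\ \text{ weakly-$*$ in }L^\infty(I;X),\qquad v^j\to v\ \text{ in }C(I;L^4).
\]
Then $f(v^j,\cdot)\to f(v,\cdot)$ weakly in $L^2(I\times\Omega)$.

Put $z=v^j-v^l$ and $R=r_j-r_l-f(v^j,\cdot)+f(v^l,\cdot)$, and let $\Psi(\tau)=\int_\tau^t(R,z_t)$. We claim that $\lim_j\lim_l\Psi(\tau)=0$ for each $\tau\in I$. Indeed,
\[
\int_\tau^t(f(v^j,\cdot),v^j_t)=\Big[\io F(v^j,\cdot)\Big]_\tau^t-\int_\tau^t\io F_t(v^j,\cdot).
\]
Since $F$ and $F_t$ grow at most quartically, this converges to $\int_\tau^t(f(v,\cdot),v_t)$. By weak convergence, each of the two mixed terms in $\Psi$ has the same iterated limit. The four terms cancel, which proves the claim.

Write $o(1)$ for any quantity whose absolute value has $\limsup_j\limsup_l$ equal to zero when $L$ is fixed. By dominated convergence, $\int_I\Psi=o(1)$. Also $\int_I(R,z)=o(1)$.

\emph{Step 2. Energy estimates.} Put $e=\frac12\|\xi_z\|_X^2$, $J=h(v^j_t)-h(v^l_t)$ and $D=(J,z_t)\ge0$. By \eqref{m1},
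\[
e(t)+\int_\tau^tD=e(\tau)+\Psi(\tau).
\]
Hence $\int_ID\le C+o(1)$ and $Le(t)\le\int_Ie+o(1)$. Since $|z|_{p+1}\le2R_0$, we may use \eqref{m2}, and obtain
\[
2Le(t)\le2\int_I|z_t|_2^2+\int_I|(J,z)|+C+o(1).
\]
By \eqref{delta}, $\int_I|z_t|_2^2\le\delta|\Omega|L+C_\delta+o(1)$. By \eqref{lip}, H\"older's inequality and \eqref{CL},
\begin{align*}
\int_I|(J,z)|&\le C\Big(\int_ID\Big)^{1/2}\Big(\int_I\io\big(1+|v^j_t|^{p-1}+|v^l_t|^{p-1}\big)z^2\Big)^{1/2}\\
&\le CL^{1/2}+o(1).
\end{align*}
Therefore
\[
\limsup_{j\to\infty}\limsup_{l\to\infty}e(t)\le\delta|\Omega|+C_\delta L^{-1}+CL^{-1/2}.
\]
The left side does not depend on $L$ or $\delta$. Letting $L\to\infty$ and then $\delta\to0$ shows that it is zero. By the triangle inequality, $\xi_{v^j}(t)$ is a Cauchy sequence.
\end{proof}

\subsection{Existence of the attractor and its basin}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemma \ref{attr}, since single points belong to $\DD_p$.

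For (ii), the set $B_0$ belongs to $\DD_p$ and is closed by Fatou's lemma. Lemmas \ref{attr} and \ref{ac} verify the two hypotheses of Theorem \ref{crit}.

For (iii), suppose that a compact set $\mathcal K$ pullback attracts $B$ at time $t$, and let $\eta>0$. Cover $\mathcal K$ by finitely many balls of radius $\eta/2$ whose centres have first components $a_1,\dots,a_N\in C_c^\infty(\Omega)$. Fix $s$ with $\dist(U(t,s)B,\mathcal K)<\eta/2$. If $\xi_u(s)\in B$, then $|\nabla(u(t)-a_i)|_2\le\eta$ for some $i$, and
\[
u(s)=\big(a_i+u(s)-u(t)\big)+\big(u(t)-a_i\big).
\]
By \eqref{incr}, the first summand is bounded in $L^{p+1}$ uniformly over $B$. Hence $B\in\DD_p$.

For (iv), if $p=5$ then $H_0^1\subset L^{p+1}$, so $\DD_p$ contains all bounded sets. Let $p>5$. Take $x_0\in\Omega$ and $\phi\in C_c^\infty(\R^3)$ with $\int|\nabla\phi|^2=1$. For large $\lambda$, the function $\phi_\lambda(x)=\lambda^{1/2}\phi(\lambda(x-x_0))$ is supported in $\Omega$, and
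\[
|\nabla\phi_\lambda|_2=1,\qquad|\Delta\phi_\lambda|_q=C\lambda^{-\frac{p-5}{2(p+1)}}\to0 .
\]
Let $u$ be the solution with $\xi_u(s)=(R\phi_\lambda,0)$. By \eqref{incr},
\begin{align*}
\|\xi_u(t)\|_X\ge(\nabla u(t),\nabla\phi_\lambda)&=R-(u(t)-u(s),\Delta\phi_\lambda)\\
&\ge R-Q(R,t-s)|\Delta\phi_\lambda|_q .
\end{align*}
Let $\lambda\to\infty$.
\end{proof}

\section{Some remarks}

For $1\le p<5$, conditions \eqref{h1}--\eqref{h2} imply the hypotheses on $h$ in \cite{SCD}. Suppose that $f$ and $g$ satisfy Assumption II of that paper. Its theorem and ours then cover all growth orders together: a pullback attractor for all bounded subsets of $X$ exists if and only if $p\le5$, and a pullback $\DD_p$-attractor exists for every $p\ge1$. The obstruction for $p>5$ is overdamping. A sharply concentrated displacement relaxes arbitrarily slowly, as the proof of part (iv) shows.

Theorem \ref{nonres} also gives periodic solutions. If $f=0$ and $g$ is periodic in time, the period map is nonexpansive on the Hilbert space $X$ by \eqref{contr}, and its orbits are bounded. Such a map has a fixed point \cite{BP}. So a periodic solution of finite energy exists for every $n\ge3$ and every supercritical $p$.

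Two restrictions remain. First, \eqref{h2} prescribes the same order for $h'$ from above and below, whereas for $p<5$ the paper \cite{SCD} needs only $\liminf_{|\alpha|\to\infty}h'(\alpha)>0$ from below. We use the matching lower bound in \eqref{convex}. Second, $f$ is cubic, as in \cite{SCD}; this enters through \eqref{f32}, the well-posedness argument and Lemma \ref{ac}. We do not treat, for $p>5$, the super-cubic nonlinearities that \cite{LMHZ,LN} allow in the autonomous case with $p\le5$.

\end{document}
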